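\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\Hor}{\mathcal H}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{Mass degeneracy and the hair of rotating black holes\\ in generic $F(R)$ gravity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study asymptotically flat, stationary and axisymmetric black holes with a bifurcate horizon, coupled to any finite number of real, free, massive scalar and vector fields. No symmetry is imposed on the fields. We prove, in any metric theory of gravity, that the fields outside a rotating horizon inherit both symmetries of the metric unless two fields of the same spin have exactly the same mass. For circular black holes in $F(R)$ gravity with $F'>0$ we then show that, with the same exception, all the fields vanish, provided $(R+m^2)F'(R)\geq F(R)$ for each vector mass $m$. This inequality allows a negative potential in the Einstein frame, and it holds automatically if $F''\geq0$. The exception is realised by the known black holes with synchronised hair.
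\end{abstract}

\noindent{\bf Keywords:} $F(R)$ gravity, rotating black holes, no hair theorems, symmetry inheritance

\section{Introduction}

A no hair theorem states that the exterior of a black hole in equilibrium cannot support a given kind of matter. Such theorems are a basic test of any alternative to General Relativity. We consider them here for the $F(R)$ theories, which include Einstein's theory and the Starobinsky model~\cite{Star}.

The study of massive scalar and Proca hair goes back to Bekenstein~\cite{Bek}. For a rotating black hole, frame dragging adds a negative term to the integral identity for the Proca field. Bhattacharya and Lahiri~\cite{BL} controlled this term by a Killing identity and Einstein's equations. Bhattacharya~\cite{B} extended their result to $F(R)$ gravity, assuming that $F''>0$ and that the Einstein frame potential $U$ is non-negative, and asked whether the restriction on $U$ is needed. The scalar mode of the $F(R)$ theory itself was treated in~\cite{SF}. Most recently, Alexakis~\cite{Alex} obtained no hair theorems for scalar and Proca fields in Einstein's theory without assuming analyticity or axisymmetry beforehand.

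All these works assume that the matter fields are stationary along with the metric. The gravitational equations only require this of the total energy-momentum tensor, and the difference matters. A complex field with phase $e^{i\ell(\phi-\Omega t)}$, where $\Omega$ is the angular velocity of the horizon, can form hair. Such \emph{synchronised} solutions were found numerically for scalars~\cite{HR} and vectors~\cite{HRR}, and constructed rigorously for scalars~\cite{CS}. On the other hand, time dependence has been excluded for a single real scalar~\cite{GJ,Sm}, and time dependent multi-scalar hair has been excluded in spherical symmetry~\cite{YD}. We know of no published theorem that covers a time dependent real Proca field, or several real fields of different masses, around a rotating black hole.

A complex field is a pair of real fields of equal mass. We shall show that this coincidence of masses is necessary for hair. Theorem~\ref{t1} says that without it the fields inherit the symmetries of a rotating black hole, whatever the gravitational equations are. Theorem~\ref{t2} says that in $F(R)$ gravity they then vanish. Compared with the Proca theorem of~\cite{B}, we allow any number of fields with arbitrary dependence on time and azimuth, we do not need $F''\neq0$, and we weaken $U\geq0$ to $16\pi G\,U\geq-m^2/F'$. We also find that $U\geq 0$ follows from the other assumptions of~\cite{B}, which answers the question raised there in its original setting.

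The main step concerns the highest azimuthal harmonic of the fields. Its contribution to the energy-momentum tensor has to cancel among the fields. Fields of different masses decay at different rates, however, and the lightest one cannot cancel itself. Behaviour at infinity was used earlier to prove symmetry inheritance for the Maxwell field~\cite{CNTV}.

Sec.~2 contains the field equations and the assumptions. In Sec.~3 we prove the inheritance theorem, and in Sec.~4 the no hair theorem. We conclude in Sec.~5. The spacetime is four dimensional with signature $(-,+,+,+)$. We identify vectors and 1-forms using the metric, and write $\langle W,W'\rangle=\frac12W^{ab}W'_{ab}$ for 2-forms.

\section{The theory and the basic geometry}

\subsection{The model and field equations}

For a smooth function $F$, the metric obeys
\begin{equation}
F'R_{ab}-\tfrac12Fg_{ab}-(\nabla_a\nabla_b-g_{ab}\Box)F'=8\pi G\,T_{ab},
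\qquad 3\Box F'=8\pi G\,T+2F-RF',
\label{fe}
\end{equation}
the second equation being the trace of the first. We put
$$V=RF'-F .$$
Where the Einstein frame exists, its potential is $U=V/(16\pi G F'^2)$. We shall not use that frame.

The matter consists of finitely many real fields $X_j$ with masses $m_j>0$. Each is either a scalar $\Psi$ or a vector $A$ with field strength $W=dA$, and
\begin{equation}
\Box\Psi=m^2\Psi,\qquad \nabla^aW_{ab}=m^2A_b .
\label{me}
\end{equation}
The vector equation implies $\nabla^aA_a=0$ and $\Box A_b-R_b{}^cA_c=m^2A_b$. The tensor $T_{ab}$ is the sum over all fields of
\begin{align}
T_{ab}[\Psi]&=\nabla_a\Psi\nabla_b\Psi-\tfrac12g_{ab}\left(\nabla^c\Psi\nabla_c\Psi+m^2\Psi^2\right),\nonumber\\
T_{ab}[A]&=W_{ac}W_b{}^c+m^2A_aA_b-\tfrac12g_{ab}\left(\langle W,W\rangle+m^2A^cA_c\right).
\label{T}
\end{align}

\subsection{The geometry}

Let $\D$ be the connected exterior region of the black hole. We assume the following.

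\begin{itemize}
\item[(A1)] Two commuting Killing fields $\xi$ and $\varphi$, the latter $2\pi$-periodic, generate an action of $\G=\mathbb R\times U(1)$ preserving $\D$. At each point of $\D$ some combination $\xi+c\varphi$ is timelike.

\item[(A2)] $\D$ is bounded by a bifurcate Killing horizon $\Hor=\Hor^+\cup\Hor^-$ of $K=\xi+\Omega\varphi$, with $\Omega$ constant. The bifurcation surface $S$, on which $K=0$ and the generators end, is compact and connected. The metric and the fields are smooth up to and including $\Hor$ and $S$.

\item[(A3)] $\D$ has an end $\mathbb R\times\{r>r_0\}$ on which $\xi=\partial_t$ and $\varphi=x^1\partial_2-x^2\partial_1$. There $g_{ab}-\eta_{ab}=O(r^{-1})$ and $g_{0i}=O(r^{-2})$, and each derivative improves the decay by one power of $r$. The matter has finite energy, $\int T_{00}\,d^3x<\infty$.
\end{itemize}

In Sec.~4 only, we also assume circularity, as in~\cite{BL,B}.

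\begin{itemize}
\item[(A4)] $\D=\mathbb R\times\Sigma$, with $\Sigma=\{t=0\}$, and off the rotation axis
\begin{equation}
g=-\beta^2dt^2+f^2\theta^2+\gamma,\qquad \theta=d\phi-\alpha\,dt .
\label{metric}
\end{equation}
Here $\xi=\partial_t$, $\varphi=\partial_\phi$, $\beta>0$, and $\gamma$ is a Riemannian metric on the two dimensional orbit space. The set $\Sigma\cup S$ is a smooth spacelike hypersurface with boundary $S$, and is the union of a compact set and the end.
\end{itemize}

The unit normal $n$ of $\Sigma$ is given by $\beta n=\xi+\alpha\varphi$, or $n_a=-\beta\nabla_at$. An axisymmetric smooth function vanishing on the axis is $f^2$ times a smooth function, so $\alpha=-\xi\cdot\varphi/f^2$ is smooth. Since $K=\beta n+(\Omega-\alpha)\varphi$, we have $\alpha=\Omega$ on $S$, while $\beta$ has a simple zero there.

For invariant fields, smoothness at $S$ is no extra restriction. A horizon of constant surface gravity $\kappa\neq0$ extends to a bifurcate one~\cite{RW}. In Gaussian null coordinates $(v,\rho,y^I)$ on $\Hor^+$ we have $A_v=O(\rho)$, because $T(K,K)=0$ there~\cite{B}. An invariant $A$ is then smooth in the Kruskal coordinates $e^{\kappa v}$, $\rho e^{-\kappa v}$.

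By~(\ref{fe}), $T_{ab}$ is invariant under $\G$. This is the only consequence of the gravitational equations used in Sec.~3. We call the pullbacks of a field by elements of $\G$ its \emph{translates}. For timelike $Y$, the energy density $T(Y,Y)$ dominates a positive definite quadratic form in the values of the $X_j$. Hence the translates of each $X_j$ are uniformly bounded on compact subsets of $\D$. We shall say that a field with this property is \emph{bounded on orbits}.

\section{Properties of the fields outside the Killing horizon}

This section is devoted to the following result.

\begin{theorem}\label{t1}
Assume (A1)--(A3), and let the fields solve~(\ref{me}) with a $\G$-invariant total $T_{ab}$. Then $\pounds_KX_j=0$ for all $j$. If $\Omega\neq0$, then either $\pounds_\xi X_j=\pounds_\varphi X_j=0$ for all $j$, or two of the fields have the same spin and the same mass $m\geq|\Omega|$.
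\end{theorem}

We shall use two standard unique continuation theorems.

\begin{itemize}
\item[(U1)] \cite[Prop.~2.15]{IK} Let $\varrho$ be smooth, with $\varrho(x)=0$ and $d\varrho(x)\neq0$. Suppose $\nabla^2\varrho(Y,Y)<0$ for every nonzero null vector $Y$ at $x$ with $Y\varrho=0$. If a smooth vector valued function $B$ obeys $|\Box B|\leq C(|B|+|\partial B|)$ and vanishes on $\{\varrho<0\}$ near $x$, then it vanishes near $x$.

\item[(U2)] \cite{Ar} Let $\mathcal P$ be a scalar second order elliptic operator with smooth real coefficients on a connected open set. If a smooth function $B$ obeys $|\mathcal PB|\leq C(|B|+|\partial B|)$ locally and vanishes on a nonempty open subset, then $B\equiv0$.
\end{itemize}

In (U2), $B$ may take values in a separable Hilbert space. Indeed, the proof rests on an $L^2$ Carleman estimate for $\mathcal P$ alone, which can be summed over components.

\subsection{The energy condition}

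We first show that every component of $\pounds_KX_j$ vanishes on $\Hor$.

The function $T(K,K)$ is constant along the orbits of $K$ and vanishes on $S$, so it vanishes on $\Hor$. If $k$ is an affinely parametrised generator of $\Hor^+$ or $\Hor^-$, this gives
$$\sum_{\rm scalars}(k\Psi)^2+\sum_{\rm vectors}\left[(\iota_kW)^2+m^2A(k)^2\right]=0 .$$
Each term is non-negative, because $\iota_kW$ is orthogonal to $k$. So on $\Hor$,
\begin{equation}
k\Psi=0,\qquad A(k)=0,\qquad \iota_kW\propto k .
\label{hor}
\end{equation}
This settles the scalars.

For a vector put $B=\pounds_KA=\iota_KW+d(A(K))$. By~(\ref{hor}) its pullback to $\Hor^\pm$ is zero, so $B=zk$ there for some function $z$. On $S$ this holds for two independent null directions, so $z|_S=0$.

The last relation in~(\ref{hor}) also gives $\iota_k{*W}\propto k$, so the pullback of $*W$ to $\Hor^\pm$ is annihilated by $K$. This pullback is closed, since $d{*W}=\pm m^2{*A}$ and $A(k)=0$. By Cartan's formula it is invariant under $K$. Thus the pullback of $*dB$ vanishes. In a null frame $(k,\underline k,e_1,e_2)$ with $k\cdot\underline k=-1$, this implies $dB(k,\underline k)=0$. The expansion of the horizon is zero, so $\sum_Ie_I^ae_I^b\nabla_aB_b=0$. Therefore
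$$0=\nabla^aB_a=-\left(k^a\underline k^b+\underline k^ak^b\right)\nabla_aB_b=-2k^a\underline k^b\nabla_aB_b=2\,k(z).$$
Hence $z=0$, and $B=0$ on $\Hor$.

\subsection{Invariance under the horizon generator}

We next propagate this information into $\D$. The following lemma is a simple case of Tataru's unique continuation principle~\cite{Ta}.

\begin{lemma}\label{l1}
Let $B$ be a real or complex solution of one of Eqs.~(\ref{me}) that is bounded on orbits. If $B$ vanishes on a nonempty $\G$-invariant open subset of $\D$, then $B\equiv0$.
\end{lemma}

\begin{proof}
Let $Z$ be the largest such subset, and suppose $x\in\D$ lies on its boundary. Choose $Y=\xi+c\varphi$ timelike on a small 3-ball $D\ni x$ transverse to $Y$. Pull $B$ back to $\mathbb R\times D$ by the flow of $Y$, using coordinates $(\tau,y^i)$ with $Y=\partial_\tau$. The coefficients of the wave equation for $B$ do not depend on $\tau$, and $g^{ij}$ is positive definite because $Y$ is timelike.

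Convolve $B$ in $\tau$ with a Schwartz function whose Fourier transform is supported in a compact interval $I$. The result $\tilde B$ solves the same equation. It is a function on $D$ with values in the Hilbert space of those elements of $L^2(\mathbb R,(1+\tau^2)^{-1}d\tau)$ whose Fourier transforms are supported in $I$. On this space $\partial_\tau$ acts by convolution with a fixed Schwartz function, so it is bounded.

The equation for $\tilde B$ is therefore elliptic on $D$, with scalar principal part $g^{ij}\partial_i\partial_j$ and with bounded operators as lower order coefficients. Thus $\tilde B$ is smooth and obeys the inequality in (U2). It vanishes on the nonempty open set $D\cap Z$, and hence on $D$. Letting the Schwartz function approach a delta function, we get $B=0$ on $D$.

The same holds for every translate of $B$. So $x\in Z$, a contradiction. As $\D$ is connected, $Z=\D$.
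\end{proof}

To produce an open set to start from, we argue as in~\cite{AIK,IK}. Near $x\in S$ choose coordinates in which $\D=\{x^+>0,\,x^->0\}$ and $\Hor^\pm\subset\{x^\mp=0\}$. Let $B$ be any smooth solution that vanishes on $\Hor$.

Then $B$ vanishes on $\Hor$ to infinite order. Indeed, suppose $\partial_-^iB=0$ on $\Hor^+$ for $i<q$. The wave equation then gives a homogeneous linear ODE for $\partial_-^qB$ along the generators of $\Hor^+$. Its initial value on $S$ is zero, because $\partial_-$ is tangent to $\Hor^-$. The same argument applies on $\Hor^-$. Hence the extension of $B$ by zero outside $\D$ is a smooth solution near $x$.

This extension vanishes where $\varrho=x^+x^-+\epsilon(x^++x^-)$ is negative. A null vector $Y$ at $x$ with $Y\varrho=0$ has $Y^-=-Y^+$ and $|Y|\leq C|Y^+|$, where $|Y|$ is the coordinate norm. So
$$\nabla^2\varrho(Y,Y)=-2(Y^+)^2+O(\epsilon)|Y|^2<0$$
for small $\epsilon>0$. By (U1), $B=0$ in a neighbourhood of $x$.

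The neighbourhood can be chosen independently of $B$. The solutions in question form a Fr\'echet space, which is the union of the closed subspaces of solutions vanishing on the members of a countable neighbourhood base at $x$. By Baire's theorem, one of these subspaces is the whole space.

Now apply this to all the translates of $\pounds_KX_j$. We find that $\pounds_KX_j$ vanishes on a nonempty $\G$-invariant open subset of $\D$. If $\Theta_s$ is the flow of $K$, the solution $\Theta_s^*X_j-X_j$ vanishes on the same set, and it is bounded on orbits. Lemma~\ref{l1} gives
\begin{equation}
\pounds_KX_j=0\quad\text{in }\D,
\label{sync}
\end{equation}
which is the first statement of Theorem~\ref{t1}.

\subsection{The decay at infinity}

Expand each field in azimuthal harmonics, $X_j=\sum_\ell u_{j,\ell}$ with $\pounds_\varphi u_{j,\ell}=i\ell\,u_{j,\ell}$. Each harmonic solves~(\ref{me}) and is bounded on orbits. By~(\ref{sync}) it has the single frequency $\omega=\ell\Omega$, that is, $\pounds_\xi u_{j,\ell}=-i\omega u_{j,\ell}$. We now determine how fast it can decay.

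Let $u$ be the collection of Cartesian components of one harmonic on the end, at $t=0$. Since $|u|^2\leq CT_{00}$, we have $u\in L^2$. Define a Riemannian metric $h$ by $h^{ij}=g^{ij}/g^{rr}$, where $g^{rr}=g^{ij}\partial_ir\,\partial_jr$. In this subsection and the next, $\nabla u$, $\nabla v$ and $\nabla r$ denote gradients for $h$. By construction and (A3),
$$|\nabla r|=1,\qquad {\rm Hess}_h\,r=r^{-1}(h-dr^2)+O(r^{-2}).$$
The wave equation becomes
\begin{equation}
|\Delta_hu+qu|\leq Cr^{-2}\left(|u|+|\nabla u|\right),\qquad q=\frac{-g^{00}\omega^2-m^2}{g^{rr}} .
\label{ell}
\end{equation}
Here $q=\lambda+O(r^{-1})$ with $\lambda=\omega^2-m^2$, and $\nabla q=O(r^{-2})$. Elliptic estimates on unit balls show that $e^{\nu r}u\in L^2$ implies $e^{\nu r}u\in H^1$, after increasing $r_0$ slightly.

The next lemma is of the type proved by Kato and by Froese and Herbst~\cite{Ka,FH}. We include a proof because we need it for systems.

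\begin{lemma}\label{l2}
Let $u$ be a vector valued solution of~(\ref{ell}). If $e^{\nu_0r}u\in L^2$ for some $\nu_0\geq0$ with $\nu_0^2+\lambda>0$, then $u=0$ for large $r$.
\end{lemma}

\begin{proof}
In this proof a prime denotes the derivative along $\nabla r$. Let $\bar\nabla$ and $\bar\Delta$ be the gradient and Laplacian on the spheres of constant $r$. Let $d\sigma$ be their area element divided by $r^2$, so that $(d\sigma)'=O(r^{-2})\,d\sigma$.

Take a weight $\Phi(r)$ whose derivative $b=\Phi'$ is bounded and obeys $b\geq\nu_0$ and $r|b'|\leq\delta_0$. Then $v=re^\Phi u$ satisfies
$$v''-2bv'+\bar\Delta v+(q+b^2-b')v=O(r^{-2})\left((1+b)|v|+|v'|+|\bar\nabla v|\right).$$
Define
$$E=\oint\left(|v'|^2-|\bar\nabla v|^2+(q+b^2)|v|^2\right)d\sigma,\qquad
N=\oint\left(|v'|^2+|\bar\nabla v|^2+(1+b^2)|v|^2\right)d\sigma .$$
Differentiating, integrating by parts on the sphere and using the equation, we obtain
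$$E'=\oint\Big(4b|v'|^2+\frac2r|\bar\nabla v|^2+2b'\,{\rm Re}(v^*\!\cdot v')+2bb'|v|^2\Big)d\sigma+O(r^{-2})N .$$
Therefore
$$(rE)'=\oint\left((1+4rb)|v'|^2+|\bar\nabla v|^2+(\lambda+b^2)|v|^2\right)d\sigma+O(\delta_0+r^{-1})N,$$
with constants independent of $\Phi$. The ratio $(\lambda+b^2)/(1+b^2)$ has a positive lower bound for $b\geq\nu_0$. So we can fix $\delta_0>0$, $c>0$ and $r_1$, independent of $\Phi$, such that $(rE)'\geq cN$ for $r\geq r_1$.

If $e^\Phi u\in H^1$, then $E$ is integrable, so the non-decreasing function $rE$ tends to zero. Hence
\begin{equation}
E(r)\leq0\quad(r\geq r_1),\qquad c\int_{r_1}^\infty N\,dr\leq-r_1E(r_1).
\label{mono}
\end{equation}

Suppose $e^{\nu r}u\in L^2$ with $\nu\geq\nu_0$. The weight $\Phi=\nu r+\delta_0r/(1+\epsilon r)$ is admissible and differs from $\nu r$ by a bounded function. Also $E(r_1)$ stays bounded as $\epsilon\to0$. So~(\ref{mono}) gives $e^{(\nu+\delta_0)r}u\in L^2$. By iteration, $e^{\nu r}u\in L^2$ for every $\nu$.

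Finally take $\Phi=\nu r$. At any fixed $r\geq r_1$,
$$0\geq e^{-2\nu r}E(r)=2\nu^2r^2\oint|u|^2d\sigma+O(\nu)\qquad(\nu\to\infty),$$
and so $u=0$ there.
\end{proof}

Taking $\nu_0=0$ and then using Lemma~\ref{l1}, we conclude that
\begin{equation}
u_{j,\ell}\equiv0\quad\text{whenever }|\ell\Omega|>m_j .
\label{cut}
\end{equation}

For the remaining harmonics put $\mu=\sqrt{m^2-\omega^2}\geq0$. We need Agmon's weighted estimate~\cite{Ag}. Let $0\leq\Phi'\leq\mu+1$, and now write $v=e^\Phi u$, assumed to be in $H^1$. Multiply the equation behind~(\ref{ell}) by $e^{2\Phi}u^*$ and integrate over $r>\rho$. With norms taken on that region, this gives
\begin{equation}
\|\nabla v\|^2\leq\int\left(\Phi'^2-\mu^2\right)|v|^2+C\rho^{-1}\left(\|v\|^2+\|\nabla v\|^2\right)+C_\rho .
\label{agmon}
\end{equation}
The boundary term $C_\rho$ depends on $\Phi$ only through an upper bound for $\Phi(\rho)$. Take $\Phi=\nu r/(1+\epsilon r)$ with $\nu<\mu$, choose $\rho$ large and let $\epsilon\to0$. We find
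\begin{equation}
e^{\nu r}u\in H^1\quad\text{for }0\leq\nu<\mu .
\label{decay}
\end{equation}

\subsection{The highest harmonic}

We can now finish the proof of Theorem~\ref{t1}. Let $\Omega\neq0$, and suppose that some field is not axisymmetric. By~(\ref{cut}) there is a largest $L\geq1$ such that $u_j:=u_{j,L}$ is nonzero for some $j$. Extend~(\ref{T}) to complex fields without complex conjugation. The harmonic $2L$ of the invariant tensor $T_{ab}$ must vanish, so
\begin{equation}
\sum_jT_{ab}[u_j]=0 .
\label{top}
\end{equation}

Let $m$ be the smallest mass for which some $u_j\neq0$. Put $\omega=L\Omega$ and $\mu=\sqrt{m^2-\omega^2}$; by~(\ref{cut}), $m\geq|\omega|\geq|\Omega|$. Suppose, for a contradiction, that the nonzero $u_j$ of mass $m$ comprise at most one scalar and at most one vector. Collect their components into a single $\mathbb C^5$-valued function $u$, setting a missing field to zero. It obeys~(\ref{ell}). Every other nonzero $u_j$ has $\mu_j=\sqrt{m_j^2-\omega^2}>\mu$.

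We first note an algebraic fact. Consider the complex covector
$$p=(-i\omega,\,-\mu\,x^i/r),\qquad \eta^{ab}p_ap_b=m^2 .$$
For a scalar amplitude $s$ and a vector amplitude $e_a$, let $Q_{ab}(s,e)$ be the sum of the two expressions~(\ref{T}), with $g$ replaced by $\eta$ and each derivative $\nabla_a$ by $p_a$. If $p\cdot e=0$, then
\begin{equation}
Q_{ab}=\left(p_ap_b-m^2\eta_{ab}\right)\left(s^2+e\cdot e\right)+2m^2e_ae_b .
\label{Q}
\end{equation}
The matrix $p_ap_b-m^2\eta_{ab}$ has rank three, while $e_ae_b$ has rank at most one. So $Q=0$ forces $s^2+e\cdot e=0$, then $e=0$, and then $s=0$. By homogeneity and compactness, uniformly in the direction $x^i/r$,
\begin{equation}
|s|^2+|e|^2\leq C\left(|Q(s,e)|+|p\cdot e|^2\right)\quad\text{for all }(s,e)\in\mathbb C^5 .
\label{alg}
\end{equation}

Choose $0<\delta<1$ so that $\mu+\delta<\mu_j$ for all the heavier nonzero $u_j$. Put $\mu_-=\max(\mu-\delta,0)$ and
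$$\Phi=\mu_-r+(\mu+\delta-\mu_-)\frac r{1+\epsilon r},\qquad v=e^\Phi u=(s,e).$$
Then $|\Phi'-\mu|\leq\delta$. Also $v\in H^1$, by~(\ref{decay}) if $\mu>0$ and because $\Phi$ is bounded if $\mu=0$. We work on $r>\rho$, with $\rho\geq1/\delta$ large. Below, $C$ is independent of $\delta$ and $\epsilon$, and $C_\delta$ is independent of $\epsilon$.

Estimate~(\ref{agmon}) gives, for small $\delta$,
\begin{equation}
\|\nabla v\|^2\leq C\delta\|v\|^2+C_\delta .
\label{slow}
\end{equation}
Moreover,
$$e^\Phi\partial_au=p_av+O\left(|\nabla v|+\delta|v|\right).$$
Since $g-\eta$ and the Christoffel symbols are $O(\delta)$ on this region, the condition $\nabla^aA_a=0$ gives $|p\cdot e|\leq C(|\nabla v|+\delta|v|)$. In the same way, Eq.~(\ref{top}) multiplied by $e^{2\Phi}$ gives
$$|Q(s,e)|\leq C\left(\delta|v|^2+|v||\nabla v|+|\nabla v|^2\right)+Ce^{2(\mu+\delta)r}\sum_{m_j>m}\left(|u_j|^2+|\nabla u_j|^2\right).$$
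The last term is integrable, by~(\ref{decay}) applied to the heavier fields.

Insert these bounds into~(\ref{alg}) and integrate. Using $\|v\|\|\nabla v\|\leq\delta^{1/2}\|v\|^2+\delta^{-1/2}\|\nabla v\|^2$ and~(\ref{slow}), we get
$$\|v\|^2\leq C\delta^{1/2}\|v\|^2+C_\delta .$$
Fix $\delta$ so small that $C\delta^{1/2}\leq1/2$, and let $\epsilon\to0$. Then $e^{(\mu+\delta)r}u\in L^2$. Since $(\mu+\delta)^2+\lambda>0$, Lemmas~\ref{l2} and~\ref{l1} give $u\equiv0$. This contradicts the choice of $m$.

So either two fields of the same spin share the mass $m\geq|\Omega|$, or all the fields are axisymmetric. In the latter case they are also stationary, by~(\ref{sync}). This proves Theorem~\ref{t1}. \hfill$\square$

\section{The no hair theorems}

We now use the field equations~(\ref{fe}) in full.

\begin{theorem}\label{t2}
Consider a solution of~(\ref{fe}), (\ref{me}) obeying (A1)--(A4), with $F'>0$ on the closure of the range of $R$. No symmetry of the fields is assumed.
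\begin{itemize}
\item[(i)] Let $\Omega\neq0$, and suppose that for each vector mass $m$,
\begin{equation}
(R+m^2)F'(R)\geq F(R)\quad\text{in }\D .
\label{cond}
\end{equation}
Then all the fields vanish, unless two fields of the same spin have the same mass, not smaller than $|\Omega|$.
\item[(ii)] If $\Omega=0$, all the fields vanish, whatever their masses.
\end{itemize}
\end{theorem}

The proof uses the divergence theorem in the following form. Let $J^a$ be a $\xi$-invariant vector field on $\D$ that is bounded on $\Sigma$ near $S$. Suppose that on the end
\begin{equation}
|J|\leq C\sum_j\left(|X_j|^2+|\partial X_j|^2\right)+Cr^{-3}.
\label{flux}
\end{equation}
We have $\sqrt{-g}=\beta\sqrt{g_\Sigma}$. The flux of $\beta J$ through $\{\beta=\epsilon\}$ tends to zero with $\epsilon$. The flux through large spheres tends to zero along a sequence, because stationary fields of finite energy lie in $H^1$ by the elliptic estimates of Sec.~3.3. Hence \emph{if $\nabla_aJ^a$ does not change sign, it vanishes identically.}

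Most of our currents are built from two 1-forms $A$ and $Y$, with
\begin{equation}
\nabla_a\left((dA)^{ab}Y_b\right)=\langle dA,dY\rangle+Y^b\nabla^a(dA)_{ab}.
\label{green}
\end{equation}

We also need an identity for $P=F'(R)\,\varphi$, which takes the place of the Killing identity of~\cite{BL,B}. We have $\Box\varphi_b=-R_{ab}\varphi^a$. Differentiating $\varphi^a\nabla_aF'=0$ gives $\nabla^aF'\nabla_a\varphi_b=\varphi^a\nabla_a\nabla_bF'$. It follows that
$$\nabla^a(dP)_{ab}=\varphi_b\Box F'-2\varphi^a\left(F'R_{ab}-\nabla_a\nabla_bF'\right).$$
Using both of Eqs.~(\ref{fe}), this becomes
\begin{equation}
\nabla^a(dP)_{ab}=-V\varphi_b-16\pi G\,\bar T_{ab}\varphi^a,\qquad \bar T_{ab}=T_{ab}-\tfrac12Tg_{ab}.
\label{P}
\end{equation}
In the metric~(\ref{metric}), $P=w\theta$ with $w=F'f^2$, and $dP=dw\wedge\theta-w\,d\alpha\wedge dt$.

On the end $dP$ is bounded. We also note that any axisymmetric 1-form $A$ obeys $|A(\varphi)|\leq Cf^2|\partial A|$ there, because its Cartesian components rotate along the orbits of $\varphi$. In particular $\alpha=O(r^{-3})$.

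\subsection{Scalar fields}

In this subsection and the next, $\Omega\neq0$ and the exceptional case of (i) is excluded. By Theorem~\ref{t1}, all the fields are then stationary and axisymmetric.

For a scalar, Bekenstein's argument~\cite{Bek} now applies. The gradient of $\Psi$ is orthogonal to $n$, so
\begin{equation}
\nabla_a(\Psi\nabla^a\Psi)=\nabla^a\Psi\nabla_a\Psi+m^2\Psi^2\geq0 .
\label{scalar}
\end{equation}
The right hand side must vanish, and so $\Psi=0$.

\subsection{The massive vector fields}

Write each vector field as
$$A=\psi\,dt+a\,\theta+\bar A,\qquad \psi=\beta A(n),\qquad a=A(\varphi),$$
where $\bar A$ is a 1-form on the orbit space. The three pieces are smooth on $\Sigma\cup S$, since $\psi\,dt=-A(n)\,n$ and $a\theta=(a/f^2)\varphi$. The field strength is the orthogonal sum
$$W=(d\psi-a\,d\alpha)\wedge dt+da\wedge\theta+d\bar A .$$

With $Y=\bar A$, the right hand side of~(\ref{green}) is $\langle d\bar A,d\bar A\rangle+m^2|\bar A|^2\geq0$. So $\bar A=0$ for every vector field. It then follows from~(\ref{T}) that
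\begin{equation}
\bar T(\varphi,\varphi)=\sum_{\rm vectors}\Big[\frac12|da|^2+\frac{f^2}{2\beta^2}|d\psi-a\,d\alpha|^2+m^2a^2\Big].
\label{Tpp}
\end{equation}

Now fix one vector field and take $Y=-\psi\,dt+a\theta$. Then
\begin{equation}
\nabla_a(W^{ab}Y_b)=\frac{|d\psi|^2+m^2\psi^2}{\beta^2}+\frac{|da|^2+m^2a^2}{f^2}-\frac{a^2|d\alpha|^2}{\beta^2}.
\label{i1}
\end{equation}
The last term is the negative contribution of frame dragging. To remove it, define the smooth function $y=a/w$, and apply~(\ref{green}) to $P$ and $y^2P$. Using~(\ref{P}) and $dw\cdot d(y^2w)=|da|^2-w^2|dy|^2$, we find
\begin{equation}
\nabla_a\left(y^2(dP)^{ab}P_b\right)=\frac{|da|^2-w^2|dy|^2}{f^2}-\frac{a^2|d\alpha|^2}{\beta^2}
-\frac{a^2}{w}\Big[V+\frac{16\pi G}{f^2}\bar T(\varphi,\varphi)\Big].
\label{i2}
\end{equation}
On the end $|y^2P|\leq C|A||\partial A|$, so both currents obey~(\ref{flux}). The divergence of their difference is
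\begin{equation}
\frac{|d\psi|^2+m^2\psi^2}{\beta^2}+\frac{w^2|dy|^2}{f^2}
+\frac{a^2}{w}\Big[m^2F'+V+\frac{16\pi G}{f^2}\bar T(\varphi,\varphi)\Big].
\label{i3}
\end{equation}

Condition~(\ref{cond}) says precisely that $m^2F'+V\geq0$. So every term in~(\ref{i3}) is non-negative, and all of them vanish. The first gives $\psi=0$. The last gives $a=0$, since $\bar T(\varphi,\varphi)\geq m^2a^2$ by~(\ref{Tpp}). This proves part (i).

\subsection{The non-rotating horizon}

If $\Omega=0$, Eq.~(\ref{sync}) makes the fields stationary, but they need not be axisymmetric. We adapt the staticity argument of Sudarsky and Wald~\cite{SW}. Now $\alpha=0$ on $S$, so $\alpha/\beta$ is bounded. Hence the 1-forms $\alpha\,dt$ and $A(\xi)\,dt$ are bounded near $S$.

Applying~(\ref{green}) to $P$ and $\alpha\,dt$, and using~(\ref{P}), we get
\begin{equation}
\nabla_a\left(\alpha(dP)^{ab}\nabla_bt\right)=\frac{w|d\alpha|^2}{\beta^2}+16\pi G\,\frac\alpha\beta\,T(n,\varphi).
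\label{j1}
\end{equation}

For a vector field take $Y=A-A(\xi)\,dt$. Stationarity gives $dY=W+(\iota_\xi W)\wedge dt$. The right hand side of~(\ref{green}) is then $\frac12(\langle W,W\rangle+m^2A^cA_c)+\beta^{-1}T[A](\xi,n)$. Let $\vec A$ be the pullback of $A$ to $\Sigma$. Substituting $\xi=\beta n-\alpha\varphi$, we obtain
\begin{equation}
\nabla_a(W^{ab}Y_b)=\langle d\vec A,d\vec A\rangle+m^2|\vec A|^2-\frac\alpha\beta\,T[A](n,\varphi).
\label{j2}
\end{equation}
For a scalar, $\xi\Psi=0$ gives $(\alpha/\beta)\,T[\Psi](n,\varphi)=(n\Psi)^2$.

Add to~(\ref{j1}) the identities~(\ref{j2}) for all the vectors, each multiplied by $16\pi G$. The resulting divergence is
$$\frac{w|d\alpha|^2}{\beta^2}+16\pi G\Big[\sum_{\rm vectors}\left(\langle d\vec A,d\vec A\rangle+m^2|\vec A|^2\right)+\sum_{\rm scalars}(n\Psi)^2\Big]\geq0 .$$
Hence $\alpha=0$, $\vec A=0$ and $n\Psi=0$. The scalars now vanish by~(\ref{scalar}). Each vector has the form $A=\psi\,dt$, and
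$$\nabla_a(W^{ab}A_b)=-\beta^{-2}\left(|d\psi|^2+m^2\psi^2\right)\leq0$$
gives $\psi=0$. This completes the proof of Theorem~\ref{t2}. \hfill$\square$

\subsection{Some corollaries}

\emph{Convex theories.} Letting $r\to\infty$ in~(\ref{fe}) shows that $F(0)=0$. Therefore
$$V(R)=\int_0^Rs\,F''(s)\,ds .$$
If $F''\geq0$ on the range of $R$, then $V\geq0$ for either sign of $R$, and~(\ref{cond}) holds for all masses. In particular the hypothesis $U\geq0$ of~\cite{B} follows from asymptotic flatness and the assumption $F''>0$ made there. If $F$ is not convex but $V/F'$ is bounded below, then~(\ref{cond}) holds for all $m^2\geq\sup(-V/F')$.

\emph{A single Proca field.} The exception in Theorem~\ref{t2} needs two fields. So when $F'>0$ and $F''\geq0$, a black hole obeying (A1)--(A4) carries no hair of a single real Proca field, however that field depends on $t$ and $\phi$. This includes Einstein's theory.

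\emph{The Starobinsky model.} Let $F=R+\gamma_1R^2$ with $\gamma_1\geq0$, and assume $F'>0$ as in Theorem~\ref{t2}. Suppose that no two fields of the same spin have the same mass. Then the matter vanishes, and the trace equation reads $6\gamma_1\Box R=R$. As in~\cite{B}, the identity~(\ref{scalar}) for $R$ gives $R=0$, and then~(\ref{fe}) gives $R_{ab}=0$. Under the usual global hypotheses of the vacuum uniqueness theorem~\cite{CC}, the exterior belongs to the Kerr family.

\section{Summary and outlook}

We have shown that real massive scalar and vector fields outside a rotating black hole inherit its symmetries unless two fields of the same spin are degenerate in mass. This holds in any metric theory and does not require circularity. In $F(R)$ gravity it yields a no hair theorem for circular black holes with no symmetry assumption on the matter, under a condition on $F$ that is automatic in convex theories.

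The exception cannot be removed. Two scalar amplitudes $s$ and $is$, or two vector amplitudes $e$ and $ie$, give opposite contributions to~(\ref{Q}). This is the cancellation at work in the hairy solutions of~\cite{HR,HRR,CS}, which belong to the theory $F=R$. Theorem~\ref{t2} shows that such exact equilibria cease to exist when the real and imaginary parts of the field are given different masses, however small the splitting. It does not exclude long lived configurations with a slowly varying metric.

Several questions remain. We have assumed free fields, a non-degenerate horizon, and smoothness at the bifurcation surface, which is a real restriction for time dependent fields. For non-convex $F$ we do not know whether~(\ref{cond}) can be dropped. Finally, apart from the last corollary, our results concern the matter fields and do not address the scalar mode of the $F(R)$ theory itself.

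\begin{thebibliography}{99}
\bibitem{Star} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91}, 99 (1980).
\bibitem{Bek} J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 5}, 1239 (1972); {\bf 5}, 2403 (1972).
\bibitem{BL} S.~Bhattacharya and A.~Lahiri, Phys.\ Rev.\ D {\bf 83}, 124017 (2011), arXiv:1102.0053.
\bibitem{B} S.~Bhattacharya, \emph{Rotating Killing horizons in generic $F(R)$ gravity theories}, arXiv:1602.04306.
\bibitem{SF} T.~P.~Sotiriou and V.~Faraoni, \emph{Black holes in scalar-tensor gravity}, arXiv:1109.6324.
\bibitem{Alex} S.~Alexakis, \emph{Extension of symmetry and the uniqueness of black holes}, arXiv:2612.32747.
\bibitem{HR} C.~A.~R.~Herdeiro and E.~Radu, Phys.\ Rev.\ Lett.\ {\bf 112}, 221101 (2014).
\bibitem{HRR} C.~Herdeiro, E.~Radu and H.~R\'unarsson, \emph{Kerr black holes with Proca hair}, arXiv:1603.02687.
\bibitem{CS} O.~Chodosh and Y.~Shlapentokh-Rothman, Commun.\ Math.\ Phys.\ {\bf 356}, 1155 (2017).
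\bibitem{GJ} A.~A.~H.~Graham and R.~Jha, Phys.\ Rev.\ D {\bf 90}, 041501 (2014), arXiv:1407.6573.
\bibitem{Sm} I.~Smoli\'c, \emph{Symmetry inheritance of scalar fields}, arXiv:1501.04967; \emph{Constraints on the symmetry noninheriting scalar black hole hair}, arXiv:1609.04013.
\bibitem{YD} S.~S.~Yazadjiev and D.~D.~Doneva, \emph{Black hole no-hair theorem for self-gravitating time-dependent spherically symmetric multiple scalar fields}, arXiv:2401.13288.
\bibitem{CNTV} P.~T.~Chru\'sciel, L.~Nguyen, P.~Tod and A.~Vasy, \emph{Asymptotically flat Einstein-Maxwell fields are inheriting}, Commun.\ Math.\ Phys.\ (2019).
\bibitem{RW} I.~R\'acz and R.~M.~Wald, Class.\ Quantum Grav.\ {\bf 13}, 539 (1996).
\bibitem{IK} A.~D.~Ionescu and S.~Klainerman, \emph{Rigidity results in general relativity: a review}, arXiv:1501.01587.
\bibitem{Ar} N.~Aronszajn, J.\ Math.\ Pures Appl.\ {\bf 36}, 235 (1957).
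\bibitem{Ta} D.~Tataru, Comm.\ Partial Differential Equations {\bf 20}, 855 (1995).
\bibitem{AIK} S.~Alexakis, A.~D.~Ionescu and S.~Klainerman, \emph{Hawking's local rigidity theorem without analyticity}, arXiv:0902.1173.
\bibitem{Ka} T.~Kato, Comm.\ Pure Appl.\ Math.\ {\bf 12}, 403 (1959).
\bibitem{FH} R.~Froese and I.~Herbst, Commun.\ Math.\ Phys.\ {\bf 87}, 429 (1982).
\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{SW} D.~Sudarsky and R.~M.~Wald, Phys.\ Rev.\ D {\bf 46}, 1453 (1992); {\bf 47}, R5209 (1993).
\bibitem{CC} P.~T.~Chru\'sciel and J.~L.~Costa, Ast\'erisque {\bf 321}, 195 (2008).
\end{thebibliography}

\end{document}
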